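\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title[Regular algebras of Jordan type]{Short proofs of the regularity criterion\\ and the classification for algebras of Jordan type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shen, Zhou and Lu proved a multigraded criterion for Artin-Schelter regularity, and classified the four-dimensional regular algebras of Jordan type with two generators. We give short proofs of both theorems. The criterion follows from a comparison of ranks in a finite-dimensional complex. The classification follows from the invariance of the relations under one derivation, without $A_\infty$-structures or machine computation.
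\end{abstract}

\maketitle

\section*{Introduction}

Artin-Schelter regular algebras of dimension $4$ have not been classified, even in the case of two generators. Lu, Palmieri, Wu and Zhang \cite{LPWZ} settled the generic part of that case by studying $A_\infty$-Ext-algebras. Shen, Zhou and Lu \cite{SZL} then treated the Jordan type, where the matrix in the Frobenius data is not diagonalizable. The purpose of this paper is to simplify the proofs of their two main theorems.

The first theorem deduces the regularity of an algebra from that of a multigraded degeneration. The notation is recalled in Section 2.

\begin{theorem}\label{criterion}
Let $A=k\langle X\rangle/I$ be a connected graded algebra. Give $k\langle X\rangle$ the $\Z^r$-grading defined by a partition of $X$, and let $\mathcal G$ be the reduced Gr\"obner basis of $I$ for an admissible order $\prec_{\Z^r}$. If $G=k\langle X\rangle/(LH(\mathcal G))$ is Artin-Schelter regular, then $A$ is Artin-Schelter regular of the same dimension.
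\end{theorem}

The proof in \cite{SZL} develops a theory of $\Z^r$-filtered modules, strict morphisms and lifted resolutions. We replace it by the familiar semicontinuity of cohomology, applied to a truncated bar complex.

The second theorem is the classification. Regular algebras are domains by a standing assumption of \cite[Section 1.1]{SZL}, which we write into the statement.

\begin{theorem}\label{classification}
For $u,v,w\in k$, let $\mathcal J(u,v,w)=k\langle x,y\rangle/(f_1,f_2)$, where
\begin{align*}
f_1&=xy^2-2yxy+y^2x,\\
f_2&=x^3y-3x^2yx+3xyx^2-yx^3+(1-u)xyxy+uyx^2y\\
&\qquad+(u-3)yxyx+(2-u)y^2x^2-vy^2xy+vy^3x+wy^4.
\end{align*}
Then $\mathcal J(u,v,w)$ is an Artin-Schelter regular domain of dimension $4$ and of Jordan type. Conversely, every Artin-Schelter regular domain of dimension $4$ with two generators and of Jordan type is isomorphic to some $\mathcal J(u,v,w)$.
\end{theorem}

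In \cite{SZL}, two systems of $2^7$ equations coming from the Stasheff identities are solved with Maple. This gives six families, five of which are then excluded by Gr\"obner basis computations reaching degree $7$. We use only one consequence of the Jordan hypothesis: in a suitable basis, the derivation $x\mapsto y$, $y\mapsto0$ preserves the ideal of relations. Together with the dimensions of $A_5$ and $A_6$, this determines the leading parts of the relations. One commutator computation determines the rest. The argument proves the following more general statement.

\begin{theorem}\label{unipotent}
Let $A$ be an Artin-Schelter regular domain of dimension $4$ with two generators. Suppose that some graded automorphism of $A$ is not diagonalizable on $A_1$. Then $A$ is an Ore extension $k[y,z,t][x;D]$, where $x,y,z,t$ have degrees $1,1,2,3$, and
\[
Dy=z,\qquad Dz=t,\qquad Dt=a_1yt+a_2z^2+a_3y^2z+a_4y^4\qquad(a_i\in k).
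\]
\end{theorem}

Several ingredients come from earlier work. The filtration by the number of $x$'s, the form of the cubic relation, and the description of $\mathcal J$ as an Ore extension are all in \cite{SZL}. The deformation method of that paper is pursued in \cite{SZL2}. Testing candidate relations against the Hilbert series is a standard technique; see \cite{LPWZ,ZL}. Reyes, Rogalski and Zhang \cite[Corollary 0.7]{RRZ} and Ingalls \cite[Proposition 3.2.1]{In} remove the unipotent part of a Nakayama automorphism by twisting. We keep it, and use it as a symmetry of the relations. The further results of \cite[Section 5]{SZL} on the properties of $\mathcal J$ are not reproved here.

The paper is arranged as follows. Section 1 collects the general facts that we use. Section 2 proves Theorem \ref{criterion}. Section 3 finds the possible leading parts of the two relations, and Section 4 proves Theorems \ref{unipotent} and \ref{classification}. The classification does not depend on Theorem \ref{criterion}.

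The base field $k$ is algebraically closed of characteristic $0$. Unless other degrees are specified, graded algebras are connected and finitely generated in degree $1$. We write $[a,b]=ab-ba$.

\section{Preliminaries}

\subsection{Artin-Schelter regular algebras}

A connected graded algebra $A$ is \emph{Artin-Schelter regular} (AS-regular) of dimension $d$ if it has global dimension $d$ and finite Gelfand-Kirillov dimension, and if $\Ext_A^n(k,A)$ is zero for $n\ne d$ and one-dimensional for $n=d$. The terms of the minimal free resolution of $k$ are then finitely generated \cite[Proposition 3.1]{SZ}. A $\Z^r$-graded algebra will be graded by total degree; this does not affect regularity. We need three published facts.

\begin{enumerate}
\item[(P1)] \cite[Proposition 1.4]{LPWZ} If $A$ is an AS-regular domain of dimension $4$ with two generators, then the minimal resolution of $k$ has the form
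\[
0\to A(-7)\to A(-6)^{2}\to A(-4)\oplus A(-3)\to A(-1)^{2}\to A\to k\to0 .
\]
So $A$ has one cubic and one quartic relation, and its Hilbert series is $1/\big((1-T)^2(1-T^2)(1-T^3)\big)$. In particular, $\dim A_5=16$ and $\dim A_6=23$.

\item[(P2)] \cite[Lemma 1.2]{RRZ} If $A$ is AS-regular of dimension $d$, then the bimodule $\Ext^d_{A^e}(A,A^e)$ is free of rank one on each side, on a homogeneous generator $e$. The graded automorphism $\mu$ defined by $ea=\mu(a)e$ is the \emph{Nakayama automorphism} of $A$.

\item[(P3)] \cite[Theorem 2]{LWW}, \cite[Theorem 4.2]{LM} Let $S=k[z_1,\dots,z_n]$ have variables of positive degrees, and let $D$ be a derivation of $S$ of degree $1$. Then the Ore extension $S[x;D]$ is an AS-regular domain of dimension $n+1$. Its Nakayama automorphism fixes $S$ and sends $x$ to $x+\sum_i\partial(Dz_i)/\partial z_i$.
\end{enumerate}
The references for (P3) are phrased for twisted Calabi-Yau algebras; the translation is \cite[Lemma 1.2]{RRZ}.

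\subsection{Jordan type}

Let $A$ be as in (P1), and let $E=\Ext^*_A(k,k)$. This algebra is Frobenius \cite[Theorem 1.8]{LPWZ}. So there are bases $\{\beta_1,\beta_2\}$ of $E^1$, $\{\xi_1,\xi_2\}$ of $E^3$ and $\{\eta\}$ of $E^4$ such that
\[
\beta_i\xi_j=\delta_{ij}\eta,\qquad \xi_i\beta_j=r_{ij}\eta,
\]
where $\mathcal R=(r_{ij})$ is invertible and unique up to conjugacy. As in \cite[Section 3.1]{SZL}, we say that $A$ is of \emph{Jordan type} if $\mathcal R$ is not diagonalizable.

The relation between $\mathcal R$ and $\mu$ is well known in other settings; see \cite{MS} for $m$-Koszul algebras. We include the argument for our case.

\begin{lemma}\label{nakayama}
$A$ is of Jordan type if and only if $\mu$ is not diagonalizable on $A_1$.
\end{lemma}

\begin{proof}
Let $P$ be the minimal graded free bimodule resolution of $A$. Then $P\otimes_Ak$ is the minimal resolution of $k$. By (P1), $P_4$ has one generator $\omega$, of degree $7$, and $P_3$ has two generators $\theta_1,\theta_2$, of degree $6$. Hence
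\[
d\omega=\sum_{i}(a_i\theta_i+\theta_ib_i)\qquad\text{with }a_i,b_i\in A_1 .
\]
We have $E=\Hom_{A^e}(P,k)$ and $E^1=A_1^*$. An element $\beta\in E^1$ defines two self-extensions of the bimodule $k$, one for each side. Their connecting homomorphisms are the left and right multiplications by $\beta$. Computing these on $P$ gives
\[
\beta\,\theta_i^*=\beta(a_i)\,\omega^*,\qquad \theta_i^*\beta=\beta(b_i)\,\omega^* .
\]
(Other conventions change a sign or the order of the factors. This replaces $\mathcal R$ by $\pm\mathcal R^{\pm1}$ and does not affect the lemma.) The pairings are perfect, so $\{a_1,a_2\}$ is a basis of $A_1$. Taking the dual basis for $\{\beta_1,\beta_2\}$, and $\xi_i=\theta_i^*$, we get $b_i=\sum_jr_{ij}a_j$.

On the other hand, $\Ext^4_{A^e}(A,A^e)$ is the cokernel of the dual of $d\colon P_4\to P_3$. Its generator $e$ therefore satisfies $ea_i+b_ie=0$. Thus $\mu(a_i)=-b_i$, and $-\mathcal R$ is the matrix of $\mu$ on $A_1$.
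\end{proof}

\subsection{A family of Ore extensions}

In $F=k\langle x,y\rangle$ and in its quotients, put
\[
D=[x,-],\qquad z=Dy,\qquad t=Dz,\qquad s=Dt=x^3y-3x^2yx+3xyx^2-yx^3 .
\]
The Leibniz rule gives
\begin{equation}\label{leibniz}
[y,t]=D[y,z],\qquad [z,t]=D[y,t]-[y,s],\qquad [z,s]=D[z,t].
\end{equation}
For $a_1,\dots,a_4\in k$, define
\begin{equation}\label{phi}
\varphi=a_1yt+a_2z^2+a_3y^2z+a_4y^4,\qquad \mathcal O(\varphi)=F/([y,z],\,s-\varphi).
\end{equation}

\begin{lemma}\label{ore}
$\mathcal O(\varphi)$ is the Ore extension $k[y,z,t][x;D]$ with $Dy=z$, $Dz=t$ and $Dt=\varphi$. It is an AS-regular domain of dimension $4$, with basis $\{y^iz^jt^mx^n\}$. It is of Jordan type if and only if $a_1\neq0$.
\end{lemma}

\begin{proof}
In $\mathcal O(\varphi)$, the first identity of \eqref{leibniz} gives $[y,t]=0$. Hence $y$ commutes with $s=\varphi$, and the second identity gives $[z,t]=0$. So the defining relations of the Ore extension hold in $\mathcal O(\varphi)$. Conversely, the Ore extension is generated by $x,y$ and satisfies $[y,z]=0$ and $s=\varphi$. Thus the two algebras coincide. By (P3) they are AS-regular domains, with $\mu(y)=y$ and $\mu(x)=x+a_1y$. Now apply Lemma \ref{nakayama}.
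\end{proof}

\section{Associated graded algebras and regularity}

\subsection{Leading parts}

A partition $X=X_1\sqcup\dots\sqcup X_r$ gives each word a \emph{multidegree} in $\Z^r$, which counts its letters in each $X_i$. Order $\Z^r$ first by the sum of the coordinates and then lexicographically. For $0\ne f\in k\langle X\rangle$, let $LH(f)$ be the nonzero component of $f$ of largest multidegree. An \emph{admissible order} $\prec_{\Z^r}$ is a monomial order that compares multidegrees first.

Filter $A=k\langle X\rangle/I$ by the images of the spans of the words of multidegree at most $\alpha$, for $\alpha\in\Z^r$. The associated graded algebra $\gr A$ has the same Hilbert series as $A$. It is generated by $X$, and $LH(f)$ vanishes in it for every $0\ne f\in I$. So for any set $\mathcal H$ of nonzero elements of $I$ there is a surjection
\begin{equation}\label{surj}
k\langle X\rangle/(LH(\mathcal H))\twoheadrightarrow\gr A .
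\end{equation}

\subsection{The criterion}

\begin{proof}[Proof of Theorem \ref{criterion}]
Call a word \emph{normal} if it has no factor that is the leading word of an element of $\mathcal G$. The normal words form a basis of $A$. They also span $G$, because $g$ and $LH(g)$ have the same leading word. By \eqref{surj}, $G=\gr A$ and the normal words form a basis of $G$. In this common basis, the product of two words in $A$ is their product in $G$ plus terms of smaller multidegree. The Hilbert series of $A$ and $G$ agree, so $A$ has finite Gelfand-Kirillov dimension.

Fix $m\ge1$ and $j\in\Z$. For $B=A$ or $G$, let $C_B$ be the degree $j$ part of the normalized bar complex $\Hom_k(B_{\ge1}^{\otimes\bullet},B/B_{\ge m})$. Its cohomology has dimensions
\[
h^n_B(m,j)=\dim\Ext^n_B(k,B/B_{\ge m})_j .
\]
The complexes $C_A$ and $C_G$ have a common basis. It consists of the maps that send one tensor $w_1\otimes\dots\otimes w_n$ of nonempty normal words to a normal word $w_0$, and the other such tensors to zero. The lengths are subject to $|w_0|<m$ and $|w_0|-\sum_{i\ge1}|w_i|=j$, so this basis is finite. Assign to such a map the multidegree of $w_0$ minus that of $w_1\cdots w_n$.

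The differential $d_G$ preserves multidegree, and $d_A-d_G$ strictly lowers it. If multihomogeneous cochains have independent images under $d_G$, then those images are the leading parts of their images under $d_A$, which are therefore independent too. So $d_A$ has at least the rank of $d_G$ in each cohomological degree. Hence
\begin{equation}\label{semi}
h^n_A(m,j)\le h^n_G(m,j),\qquad \sum_n(-1)^nh^n_A(m,j)=\sum_n(-1)^nh^n_G(m,j).
\end{equation}

Let $d$ be the global dimension of $G$. For $m=1$, the inequality shows that the minimal resolution of $k$ over $A$ has length at most $d$ and finitely generated terms. Let $c$ bound the degrees of the generators in the minimal resolutions of $k$ over $A$ and $G$. Computing with these resolutions, we have $h^n_B(m,j)=\dim\Ext^n_B(k,B)_j$ whenever $m>c+j$.

Now $\Ext^n_G(k,G)_j$ vanishes except for one pair $(n,j)=(d,-l)$, where it is one-dimensional. By the inequality in \eqref{semi}, $\Ext^n_A(k,A)_j$ vanishes for all other pairs. By the equality, $\Ext^d_A(k,A)_{-l}$ is one-dimensional. Thus $A$ is AS-regular of dimension $d$.
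\end{proof}

\section{Relations invariant under a derivation}

In this section and in Sections 4.1 and 4.2, $A=F/I$ satisfies the hypotheses of Theorem \ref{unipotent}. By (P1), $I=(f,g)$ with $\deg f=3$ and $\deg g=4$.

Compose the given automorphism with a scalar automorphism, and choose the basis of $A_1$ suitably. We obtain an automorphism $\sigma$ of $F$ that preserves $I$, with $\sigma(x)=x+y$ and $\sigma(y)=y$. Its logarithm is the derivation
\[
\delta\colon\quad x\mapsto y,\quad y\mapsto0 .
\]
On each $F_n$, the map $\delta$ is nilpotent and is a polynomial in $\sigma$. So $\delta$ preserves $I$. It acts as zero on the one-dimensional spaces $I_3=kf$ and $I_4/(f)_4$, which means that
\begin{equation}\label{inv}
\delta f=0,\qquad \delta g\in(f)_4=\operatorname{span}\{xf,\,fx,\,yf,\,fy\}.
\end{equation}

The \emph{weight} of a word is its number of $x$'s, and the weight of a polynomial is the largest weight of its words. The derivation $\delta$ sends a word to a sum of words of weight one less. We take $X_1=\{x\}$ and $X_2=\{y\}$ in Section 2.1. Then $f_0=LH(f)$ and $g_0=LH(g)$ are the components of largest weight.

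\subsection{The cubic relation}

\begin{lemma}\label{cubic}
Up to a scalar, $f=xy^2-(1+p)yxy+py^2x+\varepsilon y^3$ with $p,\varepsilon\in k$.
\end{lemma}

\begin{proof}
Each weight component of $f$ is killed by $\delta$. We have $\delta(x^3)\ne0$ and
\[
\delta(c_1yx^2+c_2xyx+c_3x^2y)=(c_1+c_2)y^2x+(c_1+c_3)yxy+(c_2+c_3)xy^2,
\]
which vanishes only if all $c_i=0$. So $f$ has weight at most $1$. The three words of weight $1$ all map to $y^3$, so their coefficients in $f$ have sum zero. The coefficient of $xy^2$ is nonzero, since otherwise $f\in yF_2$ and $y$ is a zero divisor in $A$.
\end{proof}

\subsection{The quartic relation}

\begin{lemma}\label{weight}
The relation $g$ has weight $3$.
\end{lemma}

\begin{proof}
By \eqref{inv} and Lemma \ref{cubic}, $\delta g$ has weight at most $2$, so $x^4$ does not occur in $g$. Suppose that $g$ has weight at most $2$. Then the only words of $g$ that can begin with $x$ are $x^2y^2$, $xy^2x$, $xy^3$ and $xyxy$. Remove the first three by subtracting multiples of $xf$, $fx$ and $fy$, in this order. We now have
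\[
f=xy^2-yq,\qquad g=c\,xyxy-yh\qquad(q\in F_2,\ h\in F_3,\ c\in k).
\]
If $c=0$, then $h\in I_3=kf$ because $A$ is a domain, and so $g\in(f)$, which is false. So we may take $c=1$. Then
\[
gy-xyf-fq=y(q^2-hy).
\]
Since $A$ is a domain, $q^2-hy$ lies in $I_4=(f)_4+kg$. Hence $gy\in(f)_5+k\,yg$. It follows that $I_5$ is spanned by $xg$, $yg$, $gx$ and the $12$ products $w_1fw_2$, where $w_1,w_2$ are words of total length $2$. This gives $\dim A_5\ge32-15=17$, contrary to (P1).
\end{proof}

\begin{lemma}\label{leading}
After rescaling $g$, one of the following holds.
\begin{description}
\item[Case 1] $f_0=xy^2-y^2x$ and $g_0=x^3y+x^2yx-xyx^2-yx^3$.
\item[Case 2] $f_0=[z,y]$ and $g_0=s$.
\end{description}
\end{lemma}

\begin{proof}
Write $g_0=c_1yx^3+c_2xyx^2+c_3x^2yx+c_4x^3y$. The weight $2$ part of \eqref{inv} says that $\delta g_0=\lambda\,xf_0+\nu\,f_0x$ for some $\lambda,\nu\in k$. The word with $y$ in positions $i$ and $j$ has coefficient $c_i+c_j$ in $\delta g_0$. Therefore
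\begin{align*}
c_1+c_2&=p\nu,& c_3+c_4&=\lambda,\\
c_1+c_3&=-(1+p)\nu,& c_2+c_4&=-(1+p)\lambda,\\
c_1+c_4&=0,& c_2+c_3&=p\lambda+\nu.
\end{align*}
These equations determine the $c_i$ from $p,\lambda,\nu$. In particular $(\lambda,\nu)\ne(0,0)$. The left sides in each row add up to $c_1+c_2+c_3+c_4$, so
\[
\lambda+p\nu=p\lambda+\nu=-(1+p)(\lambda+\nu).
\]
If $p\ne1$, then $\lambda=\nu$ and $3(1+p)\lambda=0$, so $p=-1$. Scaling to $\lambda=2$ gives $(c_1,c_2,c_3,c_4)=(-1,-1,1,1)$, which is Case 1. If $p=1$, then $\nu=-\lambda$. Scaling to $\lambda=-2$ gives $(c_1,c_2,c_3,c_4)=(-1,3,-3,1)$, which is Case 2.
\end{proof}

\section{The classification}

Put $G=F/(f_0,g_0)$. By \eqref{surj}, $G$ maps onto $\gr A$.

\subsection{Case 1 does not occur}

In $G$, put $q=x^2y-yx^2$. The relation $f_0$ says that $y^2$ is central, so $yq+qy=x^2y^2-y^2x^2=0$. The relation $g_0$ says that $xq+qx=0$. Thus $q$ anticommutes with every element of odd degree, including itself. Hence $(q)=qG$ and $q^2=0$.

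In $\overline G=G/(q)$, the elements $x^2$ and $y^2$ are central, and therefore so is $h=xy+yx$. So $\overline G$ is spanned by the monomials $y^ih^jx^n$. There are $6$ of these in degree $3$ and $16$ in degree $6$. Since $q^2=0$, the space $qG_3$ is a quotient of $\overline G_3$. Thus
\[
\dim A_6\le\dim G_6\le\dim\overline G_6+\dim\overline G_3\le22,
\]
contrary to (P1).

\subsection{Case 2 gives Ore extensions}

\begin{proof}[Proof of Theorem \ref{unipotent}]
We are in Case 2, so $G=\mathcal O(0)$. By Lemma \ref{ore} and (P1), $G$ and $A$ have the same Hilbert series. Hence $\gr A=G$. Let $W_N\subseteq A$ be the span of the words of weight at most $N$. Then the monomials $y^iz^jt^mx^n$ with $j+2m+n\le N$ form a basis of $W_N$, and $y,z,t$ commute in $\gr A$. Note also that $DW_N\subseteq W_{N+1}$.

The relation $g$ says that $s\in W_2$. Expanding $s$ in our basis, we can write the two relations of $A$ as
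\begin{equation}\label{rels}
[y,z]=\varepsilon y^3,\qquad s=\alpha y^2x^2+\beta yzx+\gamma y^3x+\varphi,
\end{equation}
where $\alpha,\beta,\gamma\in k$ and $\varphi$ is as in \eqref{phi}. We show that $\varepsilon=\alpha=\beta=\gamma=0$.

\emph{Step 1: apply $\delta$.} From $\delta D-D\delta=[y,-]$ and \eqref{leibniz} we get
\[
\delta z=0,\qquad \delta t=[y,z]=\varepsilon y^3,\qquad \delta s=2[y,t].
\]
So applying $\delta$ to the second relation in \eqref{rels} gives
\begin{equation}\label{deltas}
2[y,t]=\alpha(2y^3x+y^2z)+\beta yzy+(\gamma+a_1\varepsilon)y^4 .
\end{equation}
On the other hand,
\begin{equation}\label{yt}
[y,t]=\varepsilon D(y^3)\equiv3\varepsilon y^2z\pmod{W_0}.
\end{equation}
Comparing the coefficients of $y^3x$ and $y^2z$ gives $\alpha=0$ and $\beta=6\varepsilon$.

\emph{Step 2: compute $[z,s]$ twice.} The class of $s$ in $W_2/W_1$ is $6\varepsilon yzx+a_1yt+a_2z^2$. Since $y,z,t$ commute in $\gr A$, we have
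\[
[y,s]\equiv-6\varepsilon yz^2\pmod{W_1},\qquad [z,s]\equiv-6\varepsilon yzt\pmod{W_2}.
\]
Using the first of these congruences, \eqref{leibniz} and \eqref{yt}, we find
\[
[z,t]=D[y,t]-[y,s]\equiv3\varepsilon(2yz^2+y^2t)+6\varepsilon yz^2=12\varepsilon yz^2+3\varepsilon y^2t\pmod{W_1}.
\]
Apply $D$ once more. As $y^2s\in W_2$, this gives
\[
[z,s]=D[z,t]\equiv12\varepsilon(z^3+2yzt)+6\varepsilon yzt\pmod{W_2}.
\]
The elements $z^3$ and $yzt$ are independent modulo $W_2$. Comparing the coefficients of $z^3$ in the two expressions for $[z,s]$, we get $\varepsilon=0$.

Now $\beta=6\varepsilon=0$ and $[y,t]=0$, so \eqref{deltas} gives $\gamma=0$. By \eqref{rels}, $A$ is a quotient of $\mathcal O(\varphi)$. The two algebras have the same Hilbert series, so $A=\mathcal O(\varphi)$. This is the required Ore extension, by Lemma \ref{ore}.
\end{proof}

\subsection{The algebras of Jordan type}

\begin{proof}[Proof of Theorem \ref{classification}]
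In $F$ we have $f_1=[z,y]$ and
\[
yt=yx^2y-2yxyx+y^2x^2,\qquad z^2+f_1x=xyxy-yx^2y-yxyx+y^2x^2 .
\]
Hence $f_2=s+yt+(1-u)(z^2+f_1x)-vy^2z+wy^4$, and so
\[
\mathcal J(u,v,w)=\mathcal O\big(-yt+(u-1)z^2+vy^2z-wy^4\big).
\]
Thus the algebras $\mathcal J(u,v,w)$ are exactly the algebras $\mathcal O(\varphi)$ with $a_1=-1$. By Lemma \ref{ore}, they are AS-regular domains of dimension $4$ and of Jordan type.

Conversely, let $A$ be an AS-regular domain of dimension $4$ with two generators and of Jordan type. By Lemma \ref{nakayama}, its Nakayama automorphism is not diagonalizable on $A_1$. So $A\cong\mathcal O(\varphi)$ by Theorem \ref{unipotent}, and $a_1\ne0$ by Lemma \ref{ore}. Replacing the generator $y$ by $-a_1y$ multiplies each of $z,t,s$ by $-a_1$, and changes the coefficient of $yt$ in $\varphi$ to $-1$. Therefore $A\cong\mathcal J(u,v,w)$ for some $u,v,w\in k$.
\end{proof}

\begin{remark}
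The converse of Theorem \ref{unipotent} also holds. Since $y$ is central in $k[y,z,t]$, the assignment $x\mapsto x+y$, $y\mapsto y$ defines an automorphism of every $\mathcal O(\varphi)$.
\end{remark}

\end{document}
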